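\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\E}{\mathbb E}
\newcommand{\tO}{\widetilde O}
\newcommand{\one}{\mathbf 1}
\allowdisplaybreaks

\begin{document}

\title[Sharp error terms for variances and pair correlation]{Sharp error terms relating sums over primes in short intervals to pair correlation in the Selberg class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On GRH, Bui, Keating and Smith showed how a power saving passes between the pair correlation of the zeros of an $L$-function and two variances of sums over primes in short intervals. We determine the optimal exponent in all six implications. Five of the exponents improve on theirs. For example, a saving $c$ in the pair correlation gives a saving $c/(3-c)$, in place of $c/6$, for intervals of fixed length. In the sixth implication we show that their exponent is optimal, and we reduce their other two error terms to the optimal size. The results hold for general main terms and on ranges that may cross the boundary between their two regimes. Optimality is proved, for $c<1/2$, among sequences obeying the Riemann--von Mangoldt formula. For intervals longer than $\sqrt X$ it is also proved among generalised Euler products satisfying the Riemann Hypothesis.
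\end{abstract}

\maketitle

\section{Introduction}

Let $F(s)$ belong to the Selberg class \cite{S}, with degree $d_F$, conductor $\mathfrak q_F$, and a pole of order $m_F\ge0$ at $s=1$. Write
\[
-\frac{F'}{F}(s)=\sum_{n=1}^\infty\frac{\Lambda_F(n)}{n^s},\qquad \psi_F(x)=\sum_{n\le x}\Lambda_F(n).
\]
The fluctuations of $\psi_F$ in short intervals are measured by
\begin{align*}
V(X,\delta)&=\int_1^X\big|\psi_F(x+\delta x)-\psi_F(x)-m_F\delta x\big|^2dx,\\
\tilde V(X,h)&=\int_1^X\big|\psi_F(x+h)-\psi_F(x)-m_Fh\big|^2dx.
\end{align*}
Under the Generalized Riemann Hypothesis (GRH) the non-trivial zeros are $\rho=\frac12+i\gamma$, and their pair correlation function is
\[
\F(X,T)=\sum_{|\gamma|,|\gamma'|\le T}X^{i(\gamma-\gamma')}w(\gamma-\gamma'),\qquad w(u)=\frac4{4+u^2}.
\]

For $F=\zeta$, Goldston and Montgomery \cite{GM} proved that Montgomery's conjecture \cite{M} for $\F$ is equivalent to an asymptotic formula for either variance. Montgomery and Soundararajan \cite{MS} identified the second main term of the variance. The equivalence was extended to that term, with explicit errors, by Chan \cite{C} and by Languasco, Perelli and Zaccagnini \cite{LPZ}. Bui, Keating and Smith \cite{BKS} then treated the Selberg class, with power-saving errors. In these results each passage from one quantity to another loses part of the saving. Our goal is to find out exactly how much must be lost.

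We treat all main terms at once. Fix a real measurable function
\[
\Phi(x,t)\ll1+|\log x|+\big|\log|t|\big|,
\]
and put
\[
M_1=\frac1{2\pi}\int_{-\infty}^\infty e^{-2|y|}\int_{-T}^T\Phi(Xe^y,t)\,dt\,dy,\qquad
\cV(x,\delta)=\frac1\pi\int_{-\infty}^\infty\frac{1-\cos\delta t}{t^2}\Phi(x,t)\,dt,
\]
\[
M_2=\int_1^Xx\cV(x,\delta)\,dx,\qquad M_3=\int_1^Xx\cV(x,h/x)\,dx.
\]
The regime $X>T^{d_F}$ of \cite{BKS} corresponds to $\Phi=\ell(t):=\log\big(\mathfrak q_F(|t|/2\pi)^{d_F}\big)$. With $\gamma_0$ denoting Euler's constant, this gives
\begin{align*}
M_1&=\frac T\pi\Big(d_F\log\frac T{2\pi}+\log\mathfrak q_F-d_F\Big),\\
M_2&=\frac12\delta(X^2-1)\Big(d_F\log\frac1\delta+\log\mathfrak q_F+(1-\gamma_0-\log2\pi)d_F\Big),\\
M_3&=hX\Big(d_F\log\frac Xh+\log\mathfrak q_F-(\gamma_0+\log2\pi)d_F\Big)+O(h\log X).
\end{align*}
The regime $X<T^{d_F}$ corresponds to $\Phi=\log x$, which gives
\begin{equation}\label{ramp}
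M_1=\frac{T\log X}\pi,\qquad M_2=\frac{\delta X^2}2\Big(\log X-\frac12\Big)+\frac\delta4,\qquad M_3=hX(\log X-1)+h.
\end{equation}

Taking $\delta=1/T$ and $h=X/T$, define the normalised errors
\[
E_1(X,T)=\frac{\F-M_1}{T},\qquad E_2(X,T)=\frac{V-M_2}{\delta X^2},\qquad E_3(X,T)=\frac{\tilde V-M_3}{hX}.
\]
Fix $0<c<1$ and $0<B_1<B_2\le1$. We consider the hypotheses
\begin{equation}\tag{$\mathrm H_i$}
E_i(X,T)\ll T^{-c}\qquad\text{uniformly for }X\ge2,\quad X^{B_1}\le T\le X^{B_2}.
\end{equation}
The conclusions below hold uniformly in this same range. The proximity of $T$ to its ends is measured by
\[
r_1=X^{B_1}/T,\qquad r_2=T/X^{B_2}.
\]
We put $\beta=1/(1-B_1)$, and write $f\lesssim g$ or $f=\tO(g)$ for $f\ll g(\log X)^{O(1)}$. The lettering of the theorems matches \cite{BKS}.

\begin{maintheorem}\label{A}
Assume GRH. If $(\mathrm H_1)$ holds, then
\[
E_2=O\big(T^{-c/2}(\log X)^{1/2}\big)+\tO\big(r_1^3+r_2\big),\qquad
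E_3\lesssim T^{-c/(3-c)}+r_1^3+r_1^\beta+r_2.
\]
\end{maintheorem}

\begin{maintheorem}\label{B}
Assume GRH. If $(\mathrm H_2)$ holds, then $E_1\lesssim T^{-c/(2+c)}+r_1+r_2^2$. If $(\mathrm H_3)$ holds, then $E_1\lesssim T^{-c/(3+c)}+r_1+r_2^2$.
\end{maintheorem}

\begin{maintheorem}\label{C}
Assume GRH. If $(\mathrm H_2)$ holds, then $E_3\lesssim T^{-c/2}+r_1^\beta$.
\end{maintheorem}

\begin{maintheorem}\label{D}
Assume GRH. If $(\mathrm H_3)$ holds, then $E_2\lesssim T^{-c/2}+r_2^{2/B_2}$.
\end{maintheorem}

Let $T^{-\theta_{ij}}$ be the first term in our bound for $E_j$ under $(\mathrm H_i)$. The comparison with \cite{BKS} is as follows.
\[
\begin{array}{c|cccccc}
i\to j&1\to2&1\to3&2\to1&3\to1&2\to3&3\to2\\ \hline
\text{\cite{BKS}}&c/2&c/6&c/(3+c)&c/(9+c)&c/3&c/3\\
\theta_{ij}&c/2&c/(3-c)&c/(2+c)&c/(3+c)&c/2&c/2
\end{array}
\]
Their entries for $1\to3$ and $3\to1$ come from composing two theorems, and their saving for $3\to2$ is measured in powers of $X$. The terms from the ends of the range also improve. In particular, their Theorem A1 has $r_1^{1/2}+r_2^{2/(4+B_2)}$ where Theorem \ref{A} has $r_1^3+r_2$.

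One would like to lose nothing at all. Our last theorem shows that this is impossible in the natural setting of these results. Call a multiset $\Gamma\subset\mathbb R$ \emph{admissible} if, for some $C_\Gamma\ge1$ and all $t$,
\[
\#\{\gamma\in\Gamma:|\gamma-t|\le1\}\le C_\Gamma\log(|t|+2).
\]
Put $P(x)=\sum_{\gamma\in\Gamma}x^\rho/\rho$, where $\rho=\frac12+i\gamma$. Define $\F$, $V$, $\tilde V$ and the $E_i$ for $\Gamma$ by using $-P(x)$ in place of $\psi_F(x)-m_Fx$. We prove Theorems \ref{A}--\ref{D} for every admissible $\Gamma$.

\begin{maintheorem}\label{E}
Let $\Phi=\ell$, with any $d_F\ge1$ and $\mathfrak q_F>0$. Let $0<c<1/2$, $B_1<B<B_2$ and $i\ne j$. There is an admissible $\Gamma=-\Gamma$ with
\begin{equation}\label{RvM}
\#\{\gamma\in\Gamma:0\le\gamma\le T\}=\frac1{2\pi}\int_0^T\ell(t)\,dt+O(\log T)
\end{equation}
for which $(\mathrm H_i)$ holds, but
\[
|E_j(X,T)|\gg T^{-\theta_{ij}}(\log X)^{-3}
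\]
along a sequence with $X\to\infty$ and $T\asymp X^B$. For $(i,j)=(1,2)$ one may replace $T^{-\theta_{12}}$ by $T^{-c/2}+r_1^3+r_2$.

If $B_2\le1/2$, there is moreover a set $\mathcal P$ of integers greater than $1$ with the following properties. The product $\zeta_{\mathcal P}(s)=\prod_{p\in\mathcal P}(1-p^{-s})^{-1}$ continues analytically to $\operatorname{Re}s>0$, apart from a simple pole at $1$. Its zeros there are exactly $\frac12+i\Gamma$. The assertions above hold for the variances of its Chebyshev function.
\end{maintheorem}

\begin{remark}
Thus all six exponents, and all three terms in the first estimate of Theorem \ref{A}, are optimal up to logarithms. The range $c<1/2$ is the one suggested by the ratios conjecture \cite[Section 4]{BKS}. We do not prove optimality for $c\ge1/2$. Nor do we claim that an $L$-function attains these bounds, since $\zeta_{\mathcal P}$ need not have a functional equation. Stronger hypotheses can avoid such losses: Gou, Wang and Xu \cite{GWX} remove smoothing without loss in related problems by assuming the ratios conjecture uniformly in large shifts.
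\end{remark}

\begin{remark}
Theorem \ref{A} and \eqref{ramp} correct the secondary constants in Theorems A2--D2 of \cite{BKS}. The main term $\frac16\delta X^2(3\log X-4\log2)$ given there is what results if $\log x$ is treated as constant on dyadic intervals. Also, the factor $(\log X)^{1/2}$ is not displayed in their Theorem A1. Their argument incurs it as well, because their Lemma 2.3 is applied to a function whose mean has size $\delta\log(1/\delta)$.
\end{remark}

The inversion of the kernels $e^{-2|u|}$ and $(1-\cos kt)/t^2$ goes back to \cite{GM}, and the averaging in Theorems \ref{C} and \ref{D} goes back to Saffari and Vaughan \cite{SV}. Our gains come from test functions in two variables, a band-limited cutoff, and an almost-orthogonality estimate that replaces Cauchy's inequality. Using random generalised primes to prove optimality is an idea of Diamond, Montgomery and Vorhauer \cite{DMV}. Systems with finitely many prescribed zeros appear in \cite{BDR}. Here it is the zeros that are chosen at random.

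\section{Auxiliary lemmas}

Let $\Gamma$ be admissible. We have $w(\xi)=\int e^{-2|u|}e^{i\xi u}du$ and $\sum_{\gamma'}w(\gamma-\gamma')\ll\log(|\gamma|+2)$. Hence
\begin{equation}\label{LS}
\int_y^{2y}\Big|\sum_\gamma b_\gamma x^{i\gamma}\Big|^2\frac{dx}x\ll\sum_\gamma|b_\gamma|^2\log(|\gamma|+2).
\end{equation}
Admissibility also gives
\begin{equation}\label{edge}
\sum_{|\gamma|\le Z<|\gamma'|}w(\gamma-\gamma')\ll\log^3(Z+2).
\end{equation}
By \eqref{LS}, the series $P$ converges in $L^2(0,y)$ and $\int_0^y|P|^2\ll y^2$. Put
\[
\Delta(x,\delta)=P(x+\delta x)-P(x),\qquad D(x,\delta)=|\Delta(x,\delta)|^2-x\cV(x,\delta).
\]
Then $V-M_2=\int_1^XD(x,\delta)dx$ and $\tilde V-M_3=\int_1^XD(x,h/x)dx$. To treat both integrals at a scale $x\asymp y$, we write
\[
\delta(x)=\delta\,(y/x)^\iota,\qquad\iota\in\{0,1\}.
\]

\begin{lemma}\label{orth}
Let $1\le y\le X$, let $I\subset[y/4,2y]$ be an interval, and suppose that $X^{-4}\ll\delta,\eta,Z^{-1}\le1$. Put $J(\delta)=\int_I|\Delta(x,\delta(x))|^2dx$. Then
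\begin{enumerate}
\item[(i)] $J(\delta)\lesssim\delta y^2$;
\item[(ii)] deleting all $|\gamma|>Z$ changes $J(\delta)$ by $\tO(y^2/Z)$;
\item[(iii)] $J(\delta')-J(\delta)\lesssim\eta\delta y^2$ when $|\delta'-\delta|\le\eta\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{LS}, deleting all $|\gamma|>X^{20}$ changes $J$ by a negligible $O(y^2X^{-9})$. Split the remaining ordinates into $O(\log X)$ blocks, none straddling $Z$, on each of which $1+|\gamma|\asymp U$ for some $U$. Let $P_U$ be the corresponding part of $P$. For $0\le\delta_1,\delta_2\le2$ put
\[
f(x)=P_U(x+x\delta_2(x))-P_U(x+x\delta_1(x)),\qquad\mu_f=\min\{1,U|\delta_2-\delta_1|\}.
\]
Let $f^{(-1)}$ be the termwise antiderivative. For $k=-1,0,1$ we have, on $I$,
\[
\|f^{(k)}\|_2\lesssim\mu_fy^{1-k}U^{k-1/2},\qquad\|f^{(k)}\|_\infty\lesssim\mu_fy^{1/2-k}U^k.
\]
Indeed, by \eqref{LS} and the triangle inequality, $P_U$ satisfies these bounds without the factor $\mu_f$, for $-1\le k\le2$ and $x\asymp y$. If $\iota=0$, passing to $f$ multiplies each coefficient by $O(\mu_f)$. If $\iota=1$, then $f$ is both a difference of two translates of $P_U$ and an integral of translates of $P_U'$.

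Let $g$ be a second such function, from a block of size $U'\le U$. Then
\[
\int_If\bar g=\big[f^{(-1)}\bar g\big]_I-\int_If^{(-1)}\bar g'\lesssim y^2\frac{\mu_f\mu_g}{\max\{U,U'\}},
\]
and this bound is symmetric in $f$ and $g$. Summing over pairs of blocks gives (i) and (ii). For (iii) use $|a|^2-|b|^2=\operatorname{Re}\,(a-b)\overline{(a+b)}$. The blocks of the first factor have $\mu_f/U\le\eta\delta$.
\end{proof}

The main terms obey the same estimates. We have $\cV(x,\delta)\ll\delta(1+|\log x|+|\log\delta|)$. Also
\[
\cos\delta t-\cos\delta't\ll\min\{1,|(\delta-\delta')t|\}\min\{1,(\delta+\delta')|t|\},
\]
so in the situation of (iii)
\begin{equation}\label{Lip}
\cV(x,\delta'(x))-\cV(x,\delta(x))\lesssim\eta\delta.
\end{equation}
Summing (i) over dyadic intervals, and using $\int_0^{2h}|P|^2\ll h^2$ for $x\le h$, we obtain
\begin{equation}\label{triv}
\int_1^y|D(x,\delta)|dx\lesssim\delta y^2,\qquad\int_1^y|D(x,h/x)|dx\lesssim hy\quad(1\le h\le y\le X).
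\end{equation}

\begin{lemma}\label{explicit}
Assume GRH, and let $\Gamma$ consist of the ordinates of the zeros of $F$. Then $\Gamma$ is admissible. For $1\le T\le X$, the values of $E_2$ and $E_3$ for $F$ and for $\Gamma$ differ by $\tO(1/T)$.
\end{lemma}

\begin{proof}
Admissibility follows from the Riemann--von Mangoldt formula for $F$. The explicit formula gives, for almost all $x>1$,
\[
\psi_F(x)-m_Fx+P(x)=c_0+c_1\log x-\sum_\omega\frac{x^\omega}\omega.
\]
Here $\omega$ runs over the non-zero trivial zeros, which lie in finitely many horizontal arithmetic progressions in $\operatorname{Re}s\le0$. The right side has derivative $O(1/(x-1))$. Its increment over $[x,x+z]$ is therefore $\ll\log(1+z/(x-1))$.

For $z=\delta x$, the square of this increment has integral $O(\delta^2X)$ over $[1,X]$. For $z=h$, the integral is $O(h)$ over $[1,h]$, and $O(h^2/y)$ over $[y,2y]$ when $y\ge h$. By \eqref{triv} and Cauchy's inequality, both variances change by $\tO(h^{3/2})$, where $h=\delta X\ge1$. This suffices.
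\end{proof}

Since $c<1$, it is now enough to prove Theorems \ref{A}--\ref{D} for admissible $\Gamma$. We express the quantities involved through the linear functional
\[
\cE[\sigma]=\sum_{\gamma,\gamma'}\int\sigma(u,\gamma)e^{i(\gamma-\gamma')u}du-\frac1{2\pi}\iint\sigma(u,t)\Phi(e^u,t)\,dt\,du.
\]
Put
\[
k(u)=\log(1+\delta(e^u)),\qquad a(u,t)=\int_0^{k(u)}e^{(1/2+it)z}dz,\qquad A(t)=\frac\delta{1+\delta|t|},
\]
so that $\Delta(e^u,\delta(e^u))=e^{u/2}\sum_\gamma a(u,\gamma)e^{i\gamma u}$. For $e^u\asymp y$, differentiation gives
\begin{equation}\label{abound}
\partial_u^j\partial_t^ba(u,t)\ll\delta^b(1+\delta|t|)^jA(t)\qquad(0\le j\le2,\ 0\le b\le1).
\end{equation}
The derivatives in $u$ vanish when $\iota=0$.

An \emph{$\eta$-weight at scale $X$} is a continuous function $W$, supported in $[\log(X/4),\log2X]$, with $\|W'\|_1\ll1$ and $\|W''\|_1\ll1/\eta$. We allow $W''$ to be a measure.

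\begin{lemma}\label{symbol}
Let $y=X$, let $\delta,\eta,Z$ be as in Lemma \ref{orth} with $Z\ge1/\delta$, and let $W$ be an $\eta$-weight at scale $X$. Put $\sigma(u,t)=W(u)|a(u,t)|^2\one_{|t|\le Z}$. Then
\[
\int W(u)e^{-u}D(e^u,\delta(e^u))\,du=\cE[\sigma]+\tO\big(Z^{-1}+\delta^2/\eta+\iota\delta^3Z\big).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{orth}(ii) and partial integration, we may restrict $\Delta$ to $|\gamma|\le Z$. Let
\[
G(t)=A(t)^2/\eta+\iota\delta^2,\qquad f(u)=W(u)a(u,\gamma)\overline{\big(a(u,\gamma')-a(u,\gamma)\big)}.
\]
From \eqref{abound},
\[
\|f\|_1+\|f''\|_1\ll\delta|\gamma-\gamma'|\big(G(\gamma)+G(\gamma')\big).
\]
When $\delta|\gamma-\gamma'|\le1$ this follows from the mean value theorem. Otherwise we estimate the two terms of $f$ separately, noting that $(A(\gamma)/A(\gamma'))^{\pm1}\ll\delta|\gamma-\gamma'|$.

Since $\int fe^{i\xi u}du\ll w(\xi)(\|f\|_1+\|f''\|_1)$, replacing $a(u,\gamma')$ by $a(u,\gamma)$ costs
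\[
\lesssim\delta\sum_{|\gamma|\le Z}G(\gamma)\lesssim\delta^2/\eta+\iota\delta^3Z.
\]
By \eqref{edge}, restoring the terms with $|\gamma'|>Z$ costs $\tO(G(0))$, which is acceptable. We now have the double sum in $\cE[\sigma]$. Finally,
\begin{equation}\label{aapprox}
|a(u,t)|^2=\frac{2(1-\cos k(u)t)}{t^2}+O\big(\delta A(t)^2\big),\qquad k(u)=\delta(e^u)+O(\delta^2).
\end{equation}
With \eqref{Lip} this gives
\[
\frac1{2\pi}\int_{-Z}^Z|a(u,t)|^2\Phi(e^u,t)\,dt=\cV(e^u,\delta(e^u))+\tO(Z^{-1}+\delta^2).\qedhere
\]
\end{proof}

\section{Random sequences with a prescribed form factor}\label{random}

\subsection{The construction}
Let $U_1$ be large, $U_{l+1}\ge U_l^2$ and $Y_l\ge4$. Let $p_l(v,t)$ be smooth real functions, supported in $[-1,1]\times[U_l,2U_l]$, such that uniformly in $l$
\begin{equation}\label{pbound}
\partial_v^j\partial_t^bp_l\ll U_l^{(j-b)/2}\qquad(0\le j,b\le2).
\end{equation}
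We construct a sequence whose statistics are described by
\[
\Phi^*(x,t)=\ell(t)+\sum_l(\log U_l)^{-3}p_l(\log x-Y_l,|t|).
\]
We write $M_i^*$ and $E_i^*$ for the main terms and errors formed with $\Phi^*$.

Fix an even Schwartz probability density $\varphi$ such that $\hat\varphi(v)=\int\varphi(t)e^{ivt}dt$ is supported in $[-2,2]$ and positive on $[-1,1]$. For instance, $\hat\varphi$ may be the convolution square of a suitable bump function. Fix a smooth $\chi_1$, supported in $(2,3)$, with integral $1$. Dropping the index $l$, define for integers $g,g'$
\[
b(v,t)=\frac{p(v,t)}{\hat\varphi(v)^2}-\chi_1(v)\int_{-1}^1\frac{p(z,t)}{\hat\varphi(z)^2}dz,\qquad
\Pi(g,g')=\frac1{2\pi}\int_{-\pi}^\pi b(v,g)e^{-iv(g-g')}dv,
\]
where $p/\hat\varphi^2$ is read as $0$ for $|v|>1$. Then $\hat\varphi^2b=p$, the function $b$ satisfies \eqref{pbound}, and $\Pi(g,g)=0$.

The matrix $\Pi$ has operator norm $O(1)$. This is a case of the Calder\'on--Vaillancourt principle, and here is a direct proof. A Toeplitz matrix with symbol $f$ has norm at most $\|f\|_\infty$. A submatrix on which $|g-g'|\ge n\ge1$ has norm $O(n^{-2}\|f''\|_\infty)$, because by Jackson's theorem $f$ is within that distance of a trigonometric polynomial of degree less than $n$. Cut $\mathbb Z$ into intervals of length $R=\lceil U^{1/2}\rceil$. On the interval starting at $g_0$ write
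\[
b(v,g)=b(v,g_0)+\int_{g_0}^{g_0+R}\one_{t\le g}\,\partial_tb(v,t)\,dt.
\]
By \eqref{pbound}, block $(k,k')$ of $\Pi$ has norm $\ll(1+|k-k'|)^{-2}$. Summing over $k-k'$ proves the claim.

Consequently there is a centred, circularly symmetric complex Gaussian vector $(z_g)$, indexed by $G_l=\mathbb Z\cap[U_l/2,3U_l]$, with
\[
\E z_g\bar z_{g'}=\frac{\one_{g=g'}}{(\log U_l)^2}+\frac{\Pi(g,g')+\overline{\Pi(g',g)}}{4\pi(\log U_l)^3}.
\]
Take these vectors to be independent for different $l$. Let $z_g'$ be the point of the disc $|z|\le1/2$ nearest to $z_g$. Circular symmetry and the Gaussian tail bound give
\begin{equation}\label{zprime}
\E z'_g=\E z'_gz'_{g'}=0,\qquad\E z'_g\bar z'_{g'}=\E z_g\bar z_{g'}+O(U_l^{-10}).
\end{equation}

Choose positive integers $n_g\ll\log(g+2)$, for $g\ge1$, with
\[
\sum_{g\le T}n_g=\frac1{2\pi}\int_0^T\ell(t)\,dt+O(\log T).
\]
Conditionally on $z$, choose independently $n_g$ points for each \emph{site} $g$, with density $\varphi(t-g)$. There is one exception: if $g\in G_l$, one of its points has the density
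\[
\varphi(t-g)\big(1+2\operatorname{Re}(z_g'e^{-iY_lt})\big).
\]
Let $\Gamma$ consist of all these points and their negatives.

\begin{lemma}\label{counting}
Almost surely $\Gamma$ is admissible and satisfies \eqref{RvM}. All moments of the least possible $C_\Gamma$ are finite.
\end{lemma}

\begin{proof}
Call a point $\gamma$ with site $g$ \emph{misplaced} at $T$ if exactly one of $|\gamma|\le T$ and $g\le T$ holds. This forces $|\gamma-g|\ge|g-T|$. Let $N$ count the points that are misplaced at $T$ or satisfy $\big||\gamma|-T\big|\le2$. Given $z$, this is a sum of independent indicators, with mean $O(\log(T+2))$. Hence $\E e^N\le(T+2)^C$ for some $C$, and
\[
\mathbb P\big(N>\lambda\log(T+2)\big)\le(T+2)^{C-\lambda}.
\]
Summing over integers $T\ge0$ proves the lemma.
\end{proof}

\subsection{The form factor}

\begin{lemma}\label{mean}
For $1\le T\le X^2$ we have $\E\F(X,T)=M_1^*+\tO(1)$.
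\end{lemma}

\begin{proof}
Let $S(u)=\sum e^{iu\gamma}$, summed over the points with sites $g\le T$. Misplaced points contribute $\tO(1)$ to the expectation, so
\[
\E\F=\int e^{-2|u-\log X|}\,\E\big(2\operatorname{Re}S(u)\big)^2du+\tO(1).
\]
By \eqref{LS} the range $u\le2$ contributes $\tO(TX^{-2})$.

Let $u>2$. Then $\E(e^{iu\gamma}\mid z)=0$ for ordinary points, while for the exceptional point of $g\in G_l$ it equals $z_g'e^{i(u-Y_l)g}\hat\varphi(u-Y_l)$. By \eqref{zprime}, $\E S(u)^2=0$ and
\[
\E|S(u)|^2=\sum_{g\le T}n_g+\sum_l\hat\varphi(u-Y_l)^2\sum_{\substack{g,g'\in G_l\cap[1,T]\\ g\ne g'}}\E z_g'\bar z_{g'}'\,e^{i(u-Y_l)(g-g')}.
\]
The first sum gives the part of $M_1^*$ coming from $\ell$. The $l$th term contributes
\[
\frac1{\pi(\log U_l)^3}\operatorname{Re}\sum_{g,g'\in G_l\cap[1,T]}\Pi(g,g')\int e^{-2|Y_l+v-\log X|}\hat\varphi(v)^2e^{iv(g-g')}dv+O(1)
\]
to $\E\F$. The integral is $\ll(1+|g-g'|)^{-2}$, so $g'$ may be extended over $\mathbb Z$ at a cost $O(1)$. By Fourier inversion the double sum then becomes
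\[
\sum_{g\le T}\int e^{-2|Y_l+v-\log X|}p_l(v,g)\,dv.
\]
By Euler--Maclaurin summation and \eqref{pbound}, $\sum_{g\le T}p_l(v,g)=\int_0^Tp_l(v,t)dt+O(1)$. Only $O(\log X)$ values of $l$ occur, and the lemma follows.
\end{proof}

\subsection{Fluctuations}
In this subsection $\|\cdot\|_k$ denotes the $L^k$ norm on the probability space. Put $P^\sharp(n)=\int_n^{n+1}P(x)dx$.

\begin{lemma}\label{conc}
Fix $k\ge2$. For $1\le T\le X$ and $i=1,2,3$ we have $\|E_i^*-\E E_i^*\|_k\lesssim T^{-1/2}$. For integers $8\le n<n'\le2n$ we have
\[
\|P^\sharp(n')-P^\sharp(n)\|_k\ll(n'-n)^{1/2}(\log n)^{O(1)}.
\]
\end{lemma}

\begin{proof}
Let $Q$ be an absolutely convergent single or double sum over $\Gamma$. Suppose that, for every $z$, the terms involving any one point of site $g$ or its negative have a sum with conditional $L^k$ norm at most $d_g$. We claim that
\begin{equation}\label{ES}
\|Q-\E Q\|_k\ll_k\Big(\sum_gn_gd_g^2\Big)^{1/2}.
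\end{equation}
Given $z$, reveal the points one at a time. The martingale differences have norms at most $2d_g$. The inequalities of Burkholder and Minkowski therefore give this bound for $Q-\E(Q\mid z)$.

Next, $\E(Q\mid z)$ is real-affine in each $z_g'$, and varies by at most $2d_g$ as $z_g'$ ranges over its disc. It is thus a Lipschitz function of $z$, with Euclidean constant $\ll(\sum d_g^2)^{1/2}$. The covariance of $z$ has bounded norm. By the Gaussian concentration inequality, the centred $L^k$ norm of such a function is $O_k(1)$ times its Lipschitz constant. This proves \eqref{ES}.

Since $\varphi$ decays rapidly, the majorants below may be evaluated at the sites in place of the points. For $Q=\F$ we can take $d_g\lesssim(1+g/T)^{-2}$, which settles $i=1$.

For the variances, delete all $|\gamma|>X^{20}$ as in Lemma \ref{orth}, and let $Q$ be the integral over an interval in $[y/2,y]$. By \eqref{abound} and one integration by parts, the term $(\gamma,\gamma')$ of $Q$ is
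\[
\ll y^2\delta\,\frac{A(\gamma)+A(\gamma')}{1+|\gamma-\gamma'|}.
\]
Thus $d_g\ll y^2\delta A(g)\log^3(X+g)$, and $\|Q-\E Q\|_k\lesssim y^2\delta^{3/2}$. Now sum over dyadic $y$, with $\delta=1/T$ for $V$, and with $\delta=h/y$, $y\ge h$, for $\tilde V$. In the latter case the range $x\le h$ contributes only $O(C_\Gamma^2h^2)$.

Finally, the terms of
\[
P^\sharp(n')-P^\sharp(n)=\sum_\gamma\int_0^1\int_{n+y}^{n'+y}x^{\rho-1}dx\,dy
\]
have mean zero, since $\log8>2$. They are $\ll n^{1/2}\min\{(n'-n)/n,1/|\gamma|\}$, and \eqref{ES} gives the last assertion.
\end{proof}

\section{Proofs of main theorems}

\subsection{Proof of Theorem \ref{A}}
If $r_1\gg1$ or $r_2\gg1$, the theorem follows from \eqref{triv}. So suppose that
\begin{equation}\label{range}
Z_0:=(2X)^{B_1}\le T\le(X/4)^{B_2}.
\end{equation}
Let $\delta=1/T$ and $T\le Z\le(X/4)^{B_2}$. Take $\sigma$ as in Lemma \ref{symbol}, with $W$ smooth, and write
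\[
\sigma=\sigma_0+\sigma_1,\qquad\sigma_1(u,t)=\sigma(u,\max\{|t|,Z_0\}).
\]

As $\sigma$ is even in $t$, the function $\sigma_0$ is supported in $|t|\le Z_0$. The formula
\[
|a|^2=k^2\int_0^1\!\!\int_0^1e^{k(z+z')/2}\cos\big(kt(z-z')\big)\,dz\,dz'
\]
shows that $|a(u,t)|^2-|a(u,Z_0)|^2$ and its first two derivatives in $u$ are $O(\delta^4Z_0^2)$ there. Hence
\[
\int\sigma_0(u,t)e^{i\xi u}du\ll\delta^4Z_0^2\min\{1,|\xi|^{-1},\eta^{-1}\xi^{-2}\},
\]
and so $\cE[\sigma_0]\lesssim\delta^4Z_0^3\ll\delta r_1^3$.

Put $\sigma_2=\sigma_1-\frac14\partial_u^2\sigma_1$. Then $\sigma_1$ is the convolution of $\sigma_2$ with $e^{-2|u|}$. This gives the identity
\[
\cE[\sigma_1]=\int\!\!\int_{[0,Z]}\sigma_2(u,t)\,d_t\mathcal R(u,t)\,du,
\]
where
\[
\mathcal R(u,t)=\sum_{|\gamma|\le t}\sum_{\gamma'}e^{i(\gamma-\gamma')u}w(\gamma-\gamma')-M_1(e^u,t).
\]
By \eqref{edge} and $(\mathrm H_1)$, we have $\mathcal R(u,t)\ll t^{1-c}$ for $Z_0\le t\le Z$ and $u$ in the support of $W$. Also $\sigma_2$ is constant in $t$ on $[0,Z_0]$. Integrating by parts and using \eqref{abound}, with $G$ as in Lemma \ref{symbol}, we get
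\[
\cE[\sigma_1]\ll G(Z)Z^{1-c}+\delta\int_0^ZG(t)t^{1-c}dt\ll\delta^{1+c}/\eta+\iota\delta^3Z^{2-c}.
\]
Since $c<1$, this absorbs the last two error terms of Lemma \ref{symbol}.

Now take $W=X^{-2}e^{2u}\chi_\pm(u)$. Here $\chi_\pm$ are a smooth majorant and minorant of the indicator of $[\log(X/2),\log X]$, with transitions of width $\eta/4$. Since $D\ge-O(\delta X\log X)$ for $x\asymp X$, we deduce
\begin{equation}\label{local}
\frac1{\delta X^2}\int_{X/2}^XD(x,\delta(x))\,dx=O\Big(\eta\log X+\frac{T^{-c}}\eta+\iota\frac{Z^{2-c}}{T^2}\Big)+\tO\Big(r_1^3+\frac TZ\Big).
\end{equation}

For $\iota=0$ choose $\eta=T^{-c/2}(\log X)^{-1/2}$ and $Z=(X/4)^{B_2}$. Apply \eqref{local} at the scales $2^{-n}X$ for as long as \eqref{range} holds. The $n$th interval has weight $4^{-n}$ in $E_2$. At that scale $r_1$ is smaller, and $r_2$ is multiplied by $2^{nB_2}$, so the sum converges. The remaining range is $x\ll T^{1/B_2}$. By \eqref{triv} it contributes $\tO(r_2^{2/B_2})=\tO(r_2)$. This proves the first estimate.

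For $\iota=1$ choose $\eta=T^{-c/(3-c)}$ and $Z=\min\{T/\eta,(X/4)^{B_2}\}$. Then \eqref{local} is
\[
\lesssim T^{-c/(3-c)}+r_1^3+r_2.
\]
Apply this at $(2^{-n}X,2^{-n}T)$, with weight $2^{-n}$. Now $r_1$ and $r_2$ are multiplied by $2^{n(1-B_1)}$ and $2^{n(B_2-1)}$ respectively. We stop when $2^{-n}\asymp r_1^\beta$, and use \eqref{triv} on the rest. Since
\[
\sum_{2^n\ll r_1^{-\beta}}2^{-n}\big(2^{n(1-B_1)}r_1\big)^3\lesssim r_1^3+r_1^\beta,
\]
the second estimate follows.\qed

\begin{remark}\label{expect}
The proof also allows $B_2=3/2$, if the conclusion is restricted to $T\le X$. Moreover $(\mathrm H_1)$ enters only linearly, through $\mathcal R$. Every other estimate holds for each $\Gamma$ with constant $O(C_\Gamma^2)$. So if $\Gamma$ is random and $\E C_\Gamma^2<\infty$, then Theorem \ref{A} holds with each $E_i$ replaced by $\E E_i$.
\end{remark}

\subsection{Proof of Theorem \ref{B}}
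Assume $(\mathrm H_i)$ with $i=2$ or $3$. Let $W$ be a $1$-weight at scale $X$, and suppose that $2(2X)^{B_1}\le T\le(X/4)^{B_2}$. We first show that
\begin{equation}\label{localB}
\cE\big[W(u)\one_{|t|\le T}\big]\lesssim T\big(T^{-c/(i+c)}+r_1+r_2^2\big).
\end{equation}

Define a measure $\nu$ by $\int f\,d\nu=\cE[W(u)f(t)]$. It satisfies $|\nu|([t,t+1])\ll\log^2(X+|t|)$. Hence
\[
R(k):=\int\frac{2(1-\cos kt)}{t^2}\,d\nu(t)\ll k\log^2(X/k)\qquad(0<k\le1).
\]
Put
\[
H=\max\big\{T^{i/(i+c)},2(2X)^{B_1}\big\},\qquad k_0=\log\big(1+(X/4)^{-B_2}\big).
\]
For $k_0\le k\le1/H$ apply Lemma \ref{symbol} and \eqref{aapprox}, with $\iota=0$, $\delta=e^k-1$ and $Z=\delta^{-2}$. This gives
\begin{equation}\label{Rk}
R(k)=\int W(\log x)D(x,e^k-1)\frac{dx}{x^2}+\tO(k^2).
\end{equation}
Every pair $(x,1/\delta)$ occurring here is in the range of the hypothesis.

Fix an even smooth $\chi_0$, supported in $[-1,1]$, with $\chi_0(0)=1$. Let
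\[
K(k)=\frac{2\sin Tk}{\pi k}\chi_0(Hk),\qquad
f(t)=\int_0^\infty K(k)\cos kt\,dk=\int_0^\infty K''(k)\frac{1-\cos kt}{t^2}\,dk.
\]
Then $K^{(j)}(k)\ll T^{j+1}/(1+Tk)$. The function $f$ is the convolution of $\one_{[-T,T]}$ with a Schwartz function of width $H$ and integral $1$. Therefore
\[
\nu([-T,T])=\frac12\int_0^{1/H}K''(k)R(k)\,dk+\tO(H).
\]
The range $k\le k_0$ contributes $\tO(T^3k_0^2)=\tO(Tr_2^2)$. The error in \eqref{Rk} contributes $\tO(T^2H^{-2})=\tO(H)$.

If $i=2$, partial integration shows that the integral in \eqref{Rk} is $O(k^{1+c})$. Its total contribution is $O(T^2H^{-1-c})=O(H)$.

If $i=3$, substitute $k=\log(1+h/x)$. The contribution becomes
\[
\frac12\int_0^{O(X/H)}\int_{I_h}\frac{K''(\log(1+h/x))W(\log x)}{x^2(x+h)}D(x,h/x)\,dx\,dh,
\]
where $I_h\subset[X/4,2X]$ is an interval on which $(\mathrm H_3)$ applies. Since $|K''|+k|K'''|\ll T^3$, the coefficient of $D$ has supremum and total variation $O(T^3X^{-3})$. The inner integral is thus $O(T^3X^{-2-c}h^{1+c})$, and the total is $O(T^3H^{-2-c})=O(H)$. This proves \eqref{localB}.

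A smooth partition of unity gives $e^{-2|u-\log X|}=\sum_{n\in\mathbb Z}4^{-|n|}W_n(u)$, with $W_n$ a $1$-weight at scale $2^nX$. By \eqref{edge},
\[
TE_1=\sum_n4^{-|n|}\cE\big[W_n(u)\one_{|t|\le T}\big]+\tO(1).
\]
Use \eqref{localB} where it applies, and the trivial bound $O(T(\log X+|n|)^2)$ elsewhere. We obtain
\[
E_1\ll\sum_n4^{-|n|}(\log X+|n|)^{O(1)}\Big(T^{-c/(i+c)}+2^{nB_1}r_1+\min\{1,4^{-nB_2}r_2^2\}\Big).
\]
Since $B_1<B_2\le1$, the theorem follows.\qed

\subsection{Proofs of Theorems \ref{C} and \ref{D}}
Let $\eta=\frac12T^{-c/2}$. In both proofs we may assume $x_0<X$ for the $x_0$ chosen below, since otherwise \eqref{triv} suffices.

For Theorem \ref{C} let $x_0=(2h)^\beta$. By \eqref{triv}, the range $x\le x_0$ contributes $\tO(r_1^\beta)$ to $E_3$. Summing Lemma \ref{orth}(iii) and \eqref{Lip} over dyadic intervals gives
\[
\int_{x_0}^XD(x,h/x)\,dx=\frac1{\eta h}\int_h^{(1+\eta)h}\!\!\int_{x_0}^XD(x,h'/x)\,dx\,dh'+\tO(\eta hX).
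\]
Throughout the double integral we have $x^{B_1}\le x/h'\le x^{B_2}$. Substitute $h'=\delta'x$. For fixed $\delta'\ge h/X$, the variable $x$ runs over a subinterval of $[h/\delta',2h/\delta']$. On it, $(\mathrm H_2)$ gives $\int xD(x,\delta')dx\ll h^3\delta'^{\,c-2}$. The first term on the right is therefore
\[
\ll\frac{h^2}\eta\int_{h/X}^\infty\delta'^{\,c-2}d\delta'\ll\frac{hXT^{-c}}\eta\ll\eta hX.
\]
This proves Theorem \ref{C}.

For Theorem \ref{D} let $x_0=(2T)^{1/B_2}$. The range $x\le x_0$ contributes $\tO(r_2^{2/B_2})$ to $E_2$, and as before
\[
\int_{x_0}^XD(x,\delta)\,dx=\frac1{\eta\delta}\int_{(1-\eta)\delta}^\delta\int_{x_0}^XD(x,\delta')\,dx\,d\delta'+\tO(\eta\delta X^2).
\]
Here $x^{B_1}\le1/\delta'\le x^{B_2}$. Substitute $\delta'=h'/x$. For fixed $h'\le\delta X$, the variable $x$ runs over a subinterval of $[h'/\delta,2h'/\delta]$. On it, $(\mathrm H_3)$ gives $\int D(x,h'/x)dx/x\ll h'\delta^c$. The first term on the right is thus $O(\delta^{1+c}X^2/\eta)=O(\eta\delta X^2)$.\qed

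\subsection{Proof of Theorem \ref{E}}
Let $\Gamma$ be the random sequence of Section \ref{random}. By Lemmas \ref{counting} and \ref{mean}, Remark \ref{expect} applies to $\Phi^*$ with the parameters $(1-\varepsilon,\varepsilon,3/2)$ in place of $(c,B_1,B_2)$. It gives $\E E_i^*\ll X^{O(\varepsilon)}T^{-1/2}$ for $i=1,2,3$. We deduce that almost surely, for every $\varepsilon>0$,
\begin{equation}\label{sqrt}
E_1^*,\ E_2^*,\ E_3^*\ll X^\varepsilon T^{-1/2}\qquad(X^{B_1}\le T\le X).
\end{equation}
Indeed, for $X\in[N,2N]$ with $N$ a power of $2$, take a grid of mesh $N^{-C}$ in $(X,T)$. Lemma \ref{conc} with $k$ large, and the Borel--Cantelli lemma, give \eqref{sqrt} on these grids. After deleting all $|\gamma|>N^{20}$, the variances have derivatives $O(N^{O(1)})$. The same is true of $\F$ as a function of $X$, while $\F$ changes by $\tO(1)$ when $T$ moves by at most $1$. Taking $C$ large extends \eqref{sqrt} to all $(X,T)$.

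\subsubsection*{Reduction to three integrals}
It remains to choose the $p_l$ so that $M_i^*-M_i$ is always small and $M_j^*-M_j$ is sometimes large. Drop the index $l$, and put
\begin{align*}
N_1(y,T)&=\int e^{-2|v-y|}\int_0^Tp(v,t)\,dt\,dv,\\
N_{2+\iota}(y,\delta)&=\int_{-\infty}^ye^{2v}\int_0^\infty\frac{1-\cos(\delta e^{-\iota v}t)}{t^2}p(v,t)\,dt\,dv.
\end{align*}
With $y=\log X-Y$, the contributions of $p$ to $M_1^*$, $M_2^*$, $M_3^*$ are constant multiples of $(\log U)^{-3}$ times
\[
N_1(y,T),\qquad e^{2Y}N_2(y,\delta),\qquad e^{2Y}N_3(y,he^{-Y}).
\]
The last two vanish for $y\le-1$, and $\sum_l(\log U_l)^{-3}$ converges. Since $c<1/2$, it follows from \eqref{sqrt} that $(\mathrm H_i)$ holds provided that, for all values of the arguments,
\begin{equation}\label{need}
N_1\ll T^{1-c}\quad(\text{if }i=1),\qquad N_i\ll\delta^{1+c}\quad(\text{if }i=2,3).
\end{equation}

For each large $U$ we shall find such a $p$, together with $|y_0|\le1$ and a number $T_0$ comparable to a fixed positive power of $U$, for which
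\begin{equation}\label{large}
|N_1(y_0,T_0)|\gg T_0^{1-\theta_{i1}}\quad(\text{if }j=1),\qquad
|N_j(y_0,1/T_0)|\gg T_0^{-1-\theta_{ij}}\quad(\text{if }j=2,3).
\end{equation}
We then take $Y=B^{-1}\log T_0$ and $X=e^{Y+y_0}$, and let $U_l$ grow sufficiently fast. At the $l$th test point the later stages contribute nothing to $M_j^*$, and the earlier stages contribute an amount bounded in terms of $U_{l-1}$. So \eqref{sqrt} and \eqref{large} give the required lower bound.

Fix smooth functions $\chi,\omega\ge0$, supported in $[-1,1]$ and $[1,2]$ respectively, with $\chi$ even, $\chi(0)=1$ and $\omega\ne0$. Each choice of $p$ below satisfies \eqref{pbound}.

\subsubsection*{The case $1\to2$}
For smooth $f$ of compact support we have
\[
\int e^{-2|v-y|}(4f-f'')\,dv=4f(y),\qquad\int_{-\infty}^0e^{2v}(4f-f'')\,dv=2f(0)-f'(0).
\]
Take $p=(4f-f'')(v)\,\omega(t/U)$, where $f(v)=\tau^{-2}\chi(v)\sin\tau v$ and $\tau=U^{c/2}$. Then $N_1\ll U\tau^{-2}\one_{T\ge U}\ll T^{1-c}$ and $|N_2(0,1/U)|\asymp1/(\tau U)$, as required.

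For the terms $r_1^3$ and $r_2$ take $p=(4\chi-\chi'')(v)\,\omega'(t/U)$, and define $Y$ by $U=e^{B_1Y}/10$ or by $U=10e^{B_2Y}$ respectively. Then $N_1=4\chi(y)U\omega(T/U)$ vanishes throughout the range of $(\mathrm H_1)$. On the other hand,
\[
|N_2(0,\delta)|=2\bigg|\int\frac{1-\cos\delta t}{t^2}\omega'(t/U)\,dt\bigg|\asymp
\begin{cases}\delta^4U^3&\text{as }\delta U\to0,\\ 1/U&\text{as }\delta U\to\infty.\end{cases}
\]
This holds because $\int\omega'=0$, while $\int t^2\omega'$ and $\int t^{-2}\omega'$ are non-zero. At $X=e^Y$ and $\delta=X^{-B}$, these sizes are $\asymp\delta r_1^3$ and $\asymp\delta r_2$. We use whichever of the three examples gives the largest term at $T=X^B$.

\subsubsection*{The cases $2\to3$, $3\to2$ and $1\to3$}
Write $j=2+\iota$, and take
\[
p=\chi(v)\,\omega(t/U)\cos(\kappa e^{-\iota v}t),\qquad\kappa=\tau/U,
\]
where $\tau\le U^{1/2}$ is a positive power of $U$. Let $\Omega(\xi)=\int\omega(t)t^{-2}\cos\xi t\,dt$, a Schwartz function. The inner integral in $N_{2+\iota'}$ equals
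\[
\frac{\chi(v)}U\Big(\Omega(\alpha)-\tfrac12\Omega(\alpha+\xi)-\tfrac12\Omega(\alpha-\xi)\Big),\qquad
\alpha=\tau e^{-\iota v},\quad\xi=\delta Ue^{-\iota'v}.
\]
If $\iota'=\iota$ and $\delta=\kappa$, then $\alpha=\xi$. Hence $|N_j(1,\kappa)|\asymp1/U=\kappa/\tau$.

Let $\iota'\ne\iota$. If $\delta\ge\kappa/10$, then $|\partial_v(\alpha-\xi)|\gg\tau$, so the absolute value of the bracket has integral $O(1/\tau)$ over $|v|\le1$. If $\delta<\kappa/10$, then $\xi<\alpha/2$, and the bracket is a second difference of size $O(\xi^2\tau^{-3})$. Thus
\[
N_{3-\iota}(y,\delta)\ll\kappa\tau^{-2}\min\{1,\delta/\kappa\}^2.
\]
Take $\tau=U^{c/(2+c)}$, so that $\tau^{-2}=\kappa^c$. This gives \eqref{need} and \eqref{large} for $2\to3$ and $3\to2$, with $T_0=1/\kappa$.

For $1\to3$ we have $\iota=1$. With $z=T/U$,
\[
\int_0^T\omega(t/U)e^{i\alpha t/U}dt=Ue^{i\alpha z}\sum_{n=0}^2\frac{(-1)^n\omega^{(n)}(z)}{(i\alpha)^{n+1}}+O(U\tau^{-3}).
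\]
The sum vanishes unless $1\le z\le2$. Two integrations by parts in $v$ then give $N_1\ll U\tau^{-3}\one_{T\ge U}$. Take $\tau=U^{c/3}$. Then \eqref{need} holds, and $1/\tau=\kappa^{c/(3-c)}$ gives \eqref{large}.

\subsubsection*{The cases $2\to1$ and $3\to1$}
Let $H=U^{i/(i+c)}$ and
\[
p=\chi(v)\,(t/U)^2\,\omega'''\big((t-U)/H\big).
\]
If $\omega''(t_0)\ne0$, then $|N_1(0,U+t_0H)|\asymp H$, which is \eqref{large}. The inner integral in $N_{2+\iota}$ equals
\[
-\chi(v)HU^{-2}\operatorname{Re}\Big(e^{i\delta Ue^{-\iota v}}\Omega_1(\delta He^{-\iota v})\Big),\qquad
\Omega_1(\xi)=\int\omega'''(t)e^{i\xi t}dt.
\]
Here $|\Omega_1(\xi)|+|\xi\Omega_1'(\xi)|\ll\min\{1,|\xi|\}^3$. Estimating directly when $\iota=0$, and integrating by parts in $v$ when $\iota=1$, we find
\[
N_2\ll HU^{-2}\min\{1,\delta H\}^2,\qquad N_3\ll H^2U^{-3}\min\{1,\delta H\}^2.
\]
So $N_i\ll H^{-1-c}\min\{1,\delta H\}^2\le\delta^{1+c}$, which is \eqref{need}.

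\subsubsection*{The Euler product}
The function $P$ is real, since $\Gamma=-\Gamma$. By Lemma \ref{conc}, the Borel--Cantelli lemma and dyadic summation, almost surely
\begin{equation}\label{holder}
P^\sharp(n')-P^\sharp(n)\ll n'^{\,\varepsilon}(n'-n)^{1/2}\qquad(1\le n<n').
\end{equation}
Define $\mathcal P$ recursively. With
\[
\psi_{\mathcal P}(x)=\sum_{\substack{p\in\mathcal P,\ k\ge1\\ p^k\le x}}\log p,\qquad e(n)=\psi_{\mathcal P}(n)-n+P^\sharp(n),
\]
put an integer $n\ge2$ into $\mathcal P$ exactly when $e(n-1)<0$.

Higher powers contribute $O((n'-n)^{1/2}\log^2n')$ to $\psi_{\mathcal P}(n')-\psi_{\mathcal P}(n)$. By \eqref{holder}, a single step therefore changes $e(n)$ by $O(n^\varepsilon)$. Over a run $[n,n']$ on which $e<0$ throughout, or $e\ge0$ throughout, we have
\[
|e(n')|\le|e(n)|-(n'-n)+O\big(n'^{\,\varepsilon}(n'-n)^{1/2}\big)\le|e(n)|+O(n'^{\,2\varepsilon}).
\]
Hence $e(n)\ll n^{2\varepsilon}$.

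Any shift in $[0,1]$ is a difference of two shifts in $[1,2]$. So \eqref{triv} gives $\int_1^X|P(x)-P^\sharp(\lfloor x\rfloor)|^2dx\lesssim X$. Therefore, for every $\varepsilon>0$,
\begin{equation}\label{close}
\int_1^X|\psi_{\mathcal P}(x)-x+P(x)|^2dx\ll X^{1+\varepsilon}.
\end{equation}
Taking Mellin transforms, we see that
\[
\frac{\zeta_{\mathcal P}'}{\zeta_{\mathcal P}}(s)+\frac s{s-1}-\sum_{\gamma\in\Gamma}\frac s{\rho(s-\rho)}
\]
extends holomorphically to $\operatorname{Re}s>0$. This gives the stated continuation, pole and zeros.

Finally, by \eqref{close}, \eqref{triv} and Cauchy's inequality, replacing $-P(x)$ by $\psi_{\mathcal P}(x)-x$ changes $E_2$ and $E_3$ by $O(X^\varepsilon(T/X)^{1/2})$. For $T\le X^{1/2}$ this is within the error in \eqref{sqrt}, and the theorem follows.\qed

\end{document}
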